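\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hb}{{\bm\hbar}}
\newcommand{\ser}{\llbracket\hb\rrbracket}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
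\newcommand{\DH}{\mathbf{H}}
\newcommand{\EV}{\mathcal{EV}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cro}{\operatorname{cr}}
\newcommand{\fib}{T^*_{[x]}[X/G]}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title{Derived orbifold Hecke algebras and cotangent fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{orbifold Floer theory, Hecke algebra, dg localization}
\subjclass[2020]{Primary 53D37; Secondary 20C08, 57R18.}

\begin{document}

\begin{abstract}
For a compact complex global quotient orbifold $[X/G]$, Honda, Krutowski, Tian and Yuan map the degree $0$ bulk-deformed wrapped Floer cohomology of a regular cotangent fiber onto the orbifold Hecke algebra. They prove that the map is an isomorphism when $\pi_2(X)\otimes\Q=0$. We remove this hypothesis. We then define a derived orbifold Hecke algebra by gluing local Hecke algebras, and prove that, for suitable Floer data, it computes the entire $A_\infty$-algebra of the fiber. We also extend the degree $0$ isomorphism to noncompact $X$.
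\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper computes the endomorphism algebra of a regular cotangent fiber in the bulk-deformed wrapped Fukaya category of a complex global quotient orbifold.

Let $X$ be a connected complex manifold of dimension $n\ge1$, let $G\subset\operatorname{Aut}(X)$ be finite, and let $x$ be a point of the locus $X^\reg$ where the action is free. A \emph{reflection hypersurface} is a component $Y$ of complex codimension one of the fixed set of an element of $G$. Its pointwise stabilizer is cyclic, of order $m_Y$. We attach variables $\hbar^Y_1,\dots,\hbar^Y_{m_Y-1}$ to each orbit of reflection hypersurfaces and put $R=\C\ser$, with maximal ideal $\m$.

For compact $X$, Honda, Krutowski, Tian and Yuan \cite{HKTY} construct an $A_\infty$-algebra $CW^*_\hb(\fib)$ over $R$ by counting orbidisks with stacky points on the submanifolds $T^*Y$. By the work of Abbondandolo-Schwarz \cite{AS} and Abouzaid \cite{Abo12}, it deforms the algebra of chains on the based loop space of the orbifold. They define a surjection $\EV$ from its degree $0$ cohomology to Etingof's orbifold Hecke algebra \cite{Eti}, and prove that it is bijective if $\pi_2(X)\otimes\Q=0$ \cite[Theorem 1.6]{HKTY}. That hypothesis enters through the flatness of the Hecke algebra, which already fails for $X=\PP^1$. Three questions are left open there: the non-flat case \cite[Example 7.4]{HKTY}, the full $A_\infty$-algebra \cite[Remark 1.10]{HKTY}, and noncompact $X$ \cite[Conjecture 7.10]{HKTY}. We take them in turn.

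\subsection{The Hecke algebra in degree $0$}

Let $\Br=\pi_1(X^\reg/G,[x])$ and $\Lambda=\C[\Br]\ser$. A \emph{meridian} of $Y$ is an element of $\Br$ conjugate to a small counterclockwise loop around the image of $Y$. Put
\[
P_Y(T)=T^{m_Y}-\sum_{j=1}^{m_Y-1}\hbar_j^YT^j-1 .
\]
Let $I\subset\Lambda$ be the ideal of convergent sums of Hecke relations. Its elements are the series $\sum_\nu\hb^\nu r_\nu$ in which each $r_\nu$ is a finite $\C$-linear combination of elements $P_Y(\gamma)\Gamma$, with $\gamma$ a meridian of $Y$ and $\Gamma\in\Br$. The \emph{orbifold Hecke algebra} is $\cH_\hb([X/G])=\Lambda/I$. The specialization written $\hb_0=0$ in \cite{HKTY} is built into this definition.

\begin{theorem}\label{thm:zero}
For every compact $X$ and every choice of Floer data as in \cite{HKTY}, the map
\[
\EV\colon HW^0_\hb(\fib)\to\cH_\hb([X/G])
\]
is an isomorphism of algebras.
\end{theorem}

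\begin{remark}\label{rmk:closed}
Etingof divides by the closure of $I$. The two conventions agree modulo every power of $\m$. They agree exactly if $\pi_2(X)\otimes\Q=0$, or if $X$ is compact and $\pi_1(X)$ is virtually polycyclic, for instance finite (Proposition~\ref{prop:closed}). In general, Theorem~\ref{thm:zero} identifies the quotient by the closure with $HW^0_\hb/\bigcap_k\m^kHW^0_\hb$.
\end{remark}

The proof makes no use of flatness. We lift $\EV$ to chords of degree $-1$, with values in a module of formal Hecke relations. The only identities among these relations that we need are deformed Peiffer identities, which come from paths crossing the singular locus twice.

\subsection{The derived orbifold Hecke algebra}

The Hecke algebra of a contractible orbifold chart is flat. In Section~\ref{sec:derived} we glue these local algebras by a homotopy colimit, without reference to Floer theory. The result is a dg algebra $\DH_\hb([X/G])$, the \emph{derived orbifold Hecke algebra}. It is always a flat deformation of the chains on the based loop space. For compact $X$ it is the completed derived localization of a free $R$-algebra of finite rank, read off from any equivariant triangulation.

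\begin{theorem}\label{thm:full}
For every compact $X$, the metric and the Floer data in \cite{HKTY} can be chosen so that there is a quasi-isomorphism of $A_\infty$-algebras over $R$
\[
CW^*_\hb(\fib)\simeq\DH_\hb([X/G]).
\]
In particular, $H^0(\DH_\hb([X/G]))\cong\cH_\hb([X/G])$.
\end{theorem}

Extending $\EV$ directly to all degrees would require control of ghost bubbles in moduli spaces of arbitrary dimension. We build a functor in the opposite direction. Orbicurves with short inputs stay in a small ball, however many stacky points they have. Short chords therefore span copies of the local Hecke algebras. These assemble into an $A_\infty$-functor because the obstructions vanish above the real dimension of $X$. Curves with stacky points are only counted in moduli spaces of dimension at most one.

\subsection{Noncompact orbifolds}

\begin{theorem}\label{thm:open}
Let $X$ be noncompact. For the complete metrics and Floer data of Section~\ref{sec:open}, the $A_\infty$-algebra $CW^*_\hb(\fib)$ is well defined and $\EV\colon HW^0_\hb(\fib)\to\cH_\hb([X/G])$ is an isomorphism. If $X$ is aspherical, the cohomology vanishes in all other degrees.
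\end{theorem}

This proves \cite[Conjecture 7.10]{HKTY}, without its assumption on $\pi_2$, when wrapping is defined by the geodesic flow of such a metric.

\begin{remark}
The closest earlier computation in a non-flat case is that of \cite{Morse}, which treats symmetric products of $S^2$ in all degrees by Morse theory. Lekili \cite{Lek} relates Hecke algebras of quotients of elliptic curves to Fukaya categories of the resolved cotangent bundles. Replacing the local group algebras of a cell complex by their Hecke deformations is an idea of Etingof and Rains \cite{ER}, who use it to prove flatness. Comparing a Fukaya category with the poset of a triangulation follows Ganatra-Pardon-Shende \cite{GPS24}. Our estimates combine Gromov's graph construction with the monotonicity argument in \cite{Sik}, and the collars of Section~\ref{sec:open} are in the spirit of \cite{Gro}.
\end{remark}

\begin{remark}
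We take the analytic foundations from the preprint \cite{HKTY}. Section~\ref{sec:input} states what we use. We do not prove that the $A_\infty$-algebra is independent of the Floer data, which is why Theorem~\ref{thm:full} refers to a choice.
\end{remark}

\noindent\emph{Organization of the paper.} Section~\ref{sec:basic} fixes notation and lists the Floer-theoretic input. Theorem~\ref{thm:zero} is proved in Section~\ref{sec:zero}. Section~\ref{sec:derived} defines the derived Hecke algebra, and Section~\ref{sec:confine} contains the estimates. Theorems~\ref{thm:full} and~\ref{thm:open} are proved in Sections~\ref{sec:full} and~\ref{sec:open}. In Section~\ref{sec:examples} we compute the $A_\infty$-algebras of the spherical orbifolds.

\section{Basic notions and Floer-theoretic input}\label{sec:basic}

\subsection{Complete modules}

For a vector space $V$ let $V\ser=\prod_{k\ge0}V\otimes\C[\hb]_k$, where $\C[\hb]_k$ is the space of homogeneous polynomials of degree $k$. Such modules are called \emph{topologically free}. A noncompact $X$ may give infinitely many variables, and then $\m^kV\ser$ means the series of order at least $k$. Maps are continuous and $R$-linear. A subscript $0$ on a module, map or category denotes reduction modulo $\m$.

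\begin{lemma}\label{lem:hpl}
A complex $E$ of topologically free modules is homotopy equivalent to $H^*(E_0)\ser$, with a differential that vanishes modulo $\m$. In particular, $H^i(E_0)=0$ implies $H^i(E)=0$. A chain map of such complexes is a quasi-isomorphism if its reduction is.
\end{lemma}

\begin{proof}
Contract $E_0$ onto its cohomology and apply the homological perturbation lemma, whose series converge $\m$-adically. For the last assertion, consider the cone.
\end{proof}

\subsection{Hecke categories}

Paths are multiplied from left to right. Let $U\subset X/G$ be open, with preimage $\widetilde U\subset X$, regular part $U^\reg$ and Borel construction $U_{hG}=\widetilde U\times_GEG$. We use two categories whose objects are the points of $U^\reg$.

The morphisms of $\cH(U)$ are power series in homotopy classes of paths in $U^\reg$, modulo the closed ideal generated by the Hecke relations. The morphisms from $[z]$ to $[z']$ in the dg category $\cP(U)$ are the normalized cubical chains, in nonpositive degrees, on the Moore paths in $\widetilde U$ from $z$ to the orbit $Gz'$. Thus $\cP(U)$ models the chains on the path spaces of $U_{hG}$, and $\cH(U)_0=H^0\cP(U)$. We write $\cP=\cP(X/G)$.

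Call $U$ \emph{small} if it is connected and the components of $\widetilde U$ are contractible. Let $G_U$ be the stabilizer of one component. Then $\cP(U)$ has cohomology only in degree $0$. Etingof's theorem \cite[Theorem 3.7]{Eti} says that the Hecke algebra of a complex manifold with $\pi_2\otimes\Q=0$ is a flat deformation. After specializing the parameters, it shows that \emph{for small $U$ every morphism module of $\cH(U)$ is free of rank $|G_U|$ over $R$}.

\subsection{Floer-theoretic input}\label{sec:input}

Assume that $X$ is compact. Fix an invariant metric as in \cite[Section 5.1]{HKTY}. Let $\pr\colon T^*X\to X$ be the projection, $\lambda$ the Liouville form, $\omega=d\lambda$, and $\varphi^t$ the flow of $H_0=\frac12|p|^2$. Let $S\subset X^\reg/G$ be a finite set. The \emph{chords} from $[z]\in S$ to $[z']\in S$ are the geodesics from $z$ to $Gz'$, assumed nondegenerate. The degree of a chord is minus its Morse index.

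The curves counted in \cite{HKTY} are $G$-equivariant solutions $u\colon\Sigma\to T^*X$ of
\begin{equation}\label{eq:floer}
(du-X_H\otimes\alpha)^{0,1}_J=0,
\end{equation}
where $\Sigma\to C$ is a $G$-cover of a boundary-punctured disk, branched over the stacky points. For a \emph{disk}, $C$ has $d$ inputs and one output, and the boundary maps to fibers over $S$. For a \emph{half-disk}, the output is replaced by two corner punctures and an \emph{outgoing} arc between them, which maps to the zero section and so defines a path. On the $i$th strip-like end, $H\alpha=w_iH_0\,dt$ for a \emph{weight} $w_i>0$, and $u$ converges to the trajectory of $w_iH_0$ over a chord. A curve whose $b$ stacky points map to a tuple $\bm m$ of hypersurface inertia components is counted with the factor $\hb^{\bm m}/b!$.

Call a one-parameter family of paths with regular endpoints \emph{generic} if all but finitely many of its members lie in $X^\reg$, and each exception, called a \emph{crossing}, has the following form. It leaves $X^\reg$ once, at a point of a reflection hypersurface $Y$ whose stabilizer has order $m_Y$, and the family, as a map of two variables, is transverse to $Y$ there. Following the crossing almost to $Y$, circling, and returning gives a meridian $\gamma$. The complex orientation distinguishes the two sides of the crossing. The nearby paths have classes $\Gamma$ on the negative side and $\gamma^{m_Y}\Gamma$ on the positive side. We put $\epsilon=1$ if the family passes from negative to positive, and $\epsilon=-1$ otherwise.

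We use the following three facts.

\step{(F1) The category} \cite[Theorem 3.18]{HKTY}. Counting disks defines an $A_\infty$-category $\cA$ over $R$ with objects $S$. Its morphism modules are topologically free on the chords.

\step{(F2) Wall crossing} \cite[proof of Proposition 6.12]{HKTY}. Counting rigid half-disks assigns to a chord $a$ of degree $0$ a series $\ee(a)$ of classes of paths in $X^\reg/G$. The map $\ee$ induces $\EV$. Now take as input either a chord $a$ of degree $-1$ or a composable pair $(a_2,a_1)$ of chords of degree $0$. For each $\bm m$ the outgoing paths of the half-disks form a generic family. In the two cases respectively, the sum over crossings $u$ satisfies
\begin{equation}\label{eq:wall}
\sum_{\bm m}\frac{\hb^{\bm m}}{b!}\sum_u\epsilon_u\,P_{Y_u}(\gamma_u)\Gamma_u=
\begin{cases}\ee(\mu^1a),\\ \pm\big(\ee(\mu^2(a_2,a_1))-\ee(a_1)\ee(a_2)\big).\end{cases}
\end{equation}
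Indeed, Step 1 of the cited proof excludes all ghosts except disks with one stacky point. Step 2 shows that the remaining ghost ends occur at the crossings, with classes $\gamma_u^j\Gamma_u$ for $0<j<m_{Y_u}$. That step compares paths inside a small neighborhood of the crossing point. Hence \eqref{eq:wall} holds among classes of paths in $U^\reg$ whenever the open set $U$ contains all the outgoing paths involved. The argument is written for one fiber, but the labels of the fibers play no role in it.

\step{(F3) The undeformed theory} \cite[Theorem 3.1]{AS}, \cite[Sections 4, 5]{Abo12}. Modulo $\m$ the covers are trivial, and $\cA_0([z],[z'])=\bigoplus_gCW^*(T_z^*X,T^*_{gz'}X)$. Evaluating fundamental chains of the compactified spaces of half-disks on the outgoing arc gives a cohomologically fully faithful $A_\infty$-functor $\cF\colon\cA_0\to\cP$. Here one chooses a fundamental chain for one moduli space in each $G$-orbit. For a pair of fibers of any closed oriented manifold, there is a chain isomorphism $\Theta$ from the Morse complex of the energy functional to the Floer complex. It is triangular with respect to length, with diagonal entries $\pm1$. On homology $\cF^1\Theta$ is the identity up to sign. We fix signs so that $\cF^1$ is a chain map. In degree $0$ it induces $\ee_0$.

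\section{The evaluation map in degree $0$}\label{sec:zero}

In this section $S=\{[x]\}$ and $A=CW^*_\hb(\fib)$. Let $\Omega$ be the space of paths in $X$ from $x$ to $Gx$, and $\Omega^\reg$ the subspace of paths in $X^\reg$. Then $H_0(\Omega^\reg)=\C[\Br]$.

\subsection{Identities among Hecke relations}

Let $\sM_0$ have as a basis the symbols $[\gamma]_Y\Gamma$, where $Y$ is an orbit of reflection hypersurfaces, $\gamma$ is a meridian of $Y$, and $\Gamma\in\Br$. Then $\sM=\sM_0\ser$ is a $\Lambda$-bimodule under $a\cdot[\gamma]_Y\Gamma\cdot b=[a\gamma a^{-1}]_Y\,a\Gamma b$. The formula
\[
\partial([\gamma]_Y\Gamma)=P_Y(\gamma)\Gamma
\]
defines a bimodule map $\partial\colon\sM\to\Lambda$ with image $I$. Let $\sN$ be topologically free on the ordered pairs $(r,r')$ of basis symbols, and put
\[
\partial(r,r')=r\cdot\partial r'-\partial r\cdot r'\in\sM .
\]
Since $\partial$ is a bimodule map, $\sN\to\sM\to\Lambda$ is a complex.

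For a generic family $c$ of paths let $\cro(c)=\sum_u\epsilon_u[\gamma_u]_{Y_u}\Gamma_u\in\sM_0$. The element $\partial_0\cro(c)$ is the class in $H_0(\Omega^\reg)$ of the boundary of $c$. Each basis symbol is $\cro(c)$ for some $c$, obtained by contracting $\gamma^{m_Y}$ through $Y$.

\begin{lemma}\label{lem:peiffer}
The map $\cro$ induces a linear map $H_1(\Omega,\Omega^\reg;\C)\to\sM_0/\partial_0\sN_0$.
\end{lemma}

\begin{proof}
Every path in $\Omega$ with ends in $\Omega^\reg$ can be made generic. The map $\cro$ is additive under concatenation and vanishes on paths in $\Omega^\reg$. It therefore suffices to show that it is homotopy invariant modulo $\partial_0\sN_0$.

A homotopy between generic families is a map $[0,1]^2\times[0,1]\to X$, the last coordinate being time along the path. Put it in general position. It then misses the strata of complex codimension at least two. The preimage of the reflection hypersurfaces is a curve, and it projects to an immersed curve in $[0,1]^2$ with transverse double points. Away from the double points, the symbol of the crossing is locally constant along this curve. So the two values of $\cro$ differ by the sum of the values of $\cro$ on small circles around the double points.

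At a double point the path crosses first $Y$ and then $Y'$. Put $m=m_Y$ and $m'=m_{Y'}$. Let $\Gamma$ be the class of the resolution that is negative at both crossings, and let $\gamma,\gamma'$ be the meridians based along it. In cyclic order the four chambers have classes $\Gamma$, $\gamma'^{m'}\Gamma$, $\gamma^m\gamma'^{m'}\Gamma$ and $\gamma^m\Gamma$. The small circle contributes, up to sign,
\[
[\gamma']_{Y'}\Gamma+[\gamma]_Y\gamma'^{m'}\Gamma-\gamma^m\cdot[\gamma']_{Y'}\Gamma-[\gamma]_Y\Gamma
=\partial_0\big([\gamma]_Y,[\gamma']_{Y'}\Gamma\big).\qedhere
\]
\end{proof}

\subsection{The isomorphism}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
All chords have nonpositive degree, so $HW^0_\hb=A^0/\mu^1A^{-1}$. By \eqref{eq:wall}, $\ee$ induces an algebra map $\EV$ from this quotient to $\Lambda/I$. Define $\ee'\colon A^{-1}\to\sM$ by the left side of \eqref{eq:wall}, with $[\gamma_u]_{Y_u}$ in place of $P_{Y_u}(\gamma_u)$. Then $\partial\ee'=\ee\mu^1$ and $\ee'_0=\cro\circ\cF^1$. We obtain a complex of topologically free modules
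\begin{equation}\label{eq:cone}
A^{-1}\oplus\sN\longrightarrow A^0\oplus\sM\longrightarrow\Lambda\longrightarrow0,
\end{equation}
with maps $(y,s)\mapsto(\mu^1y,\ee'y+\partial s)$ and $(a,r)\mapsto\ee a-\partial r$. Exactness at $\Lambda$ says that $\EV$ is surjective. Exactness at $A^0\oplus\sM$ says that $\ee a\in I$ implies $a\in\mu^1A^{-1}$, so that $\EV$ is injective. By Lemma~\ref{lem:hpl}, we may check both modulo $\m$.

We have $\C[\Br]/\partial_0\sM_0=H_0(\Omega)$, so exactness at $\Lambda_0$ follows from (F3).

Suppose that $a\in A^0_0$ and $r\in\sM_0$ satisfy $\ee_0a=\partial_0r$. Choose a linear combination $c$ of generic families with $\cro(c)=r$. The boundary of $c$ and the chain $\cF^1a$ have the same class in $H_0(\Omega^\reg)$. After adding a chain in $\Omega^\reg$ to $c$, we may assume that they are equal. The pair $(a,c)$ is then a cycle in the cone of the quasi-isomorphism $\cF^1$. Hence there is $y\in A_0^{-1}$ such that $\mu^1y=a$ and $c-\cF^1y$ is a boundary in $\Omega$. Lemma~\ref{lem:peiffer} gives $r-\ee_0'y\in\partial_0\sN_0$, which proves exactness in the middle.
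\end{proof}

\begin{proposition}\label{prop:closed}
The ideal $I$ is closed if $\pi_2(X)\otimes\Q=0$, or if $X$ is compact and $\pi_1(X)$ is virtually polycyclic.
\end{proposition}

\begin{proof}
In the first case $H^{-1}(A_0)=H_1(\Omega;\C)=0$, so $H^0(A)$ is topologically free by Lemma~\ref{lem:hpl}. By Theorem~\ref{thm:zero}, or Theorem~\ref{thm:open} if $X$ is noncompact, so is $\Lambda/I$. In particular it is Hausdorff.

In the second case, $I$ and its closure $\bar I$ have the same ideal of initial forms in $\C[\Br][\hb]$. This ideal contains the elements $\gamma^{m_Y}-1$, which are the initial forms of the Hecke relations. The quotient of $\C[\Br][\hb]$ by these elements is $\C[\pi_1^{\mathrm{orb}}([X/G])][\hb]$, which is Noetherian \cite{Hall}. So the initial ideal is generated by them and by the initial forms of finitely many elements of $I$, of order at most $k_0$, say. Every element of $\bar I\cap\m^k\Lambda$ is therefore congruent modulo $\m^{k+1}\Lambda$ to an element of $\partial(\m^{\max(k-k_0,0)}\sM)$. The successive corrections converge in $\sM$, so $\bar I=\partial\sM=I$.
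\end{proof}

The first part of this proof recovers Etingof's flatness theorem, for the specialization considered here, from Floer theory.

\section{Derived orbifold Hecke algebras}\label{sec:derived}

Let $W$ be a set of closed degree $0$ morphisms in an $A_\infty$-category $\cB$. The localization $\cB[W^{-1}]$ is the full subcategory, on the objects of $\cB$, of the quotient of twisted complexes by the cones of the elements of $W$ \cite{Dri,LO}; see also \cite[Section 3.1.3]{GPS20}. Its morphism complexes are
\[
\bigoplus_{k\ge0}\ \bigoplus_{c_1,\dots,c_k}\hom(z,c_1)\otimes\hom(c_1,c_2)\otimes\dots\otimes\hom(c_k,z')[k],
\]
where the $c_i$ run over these cones. Over $R$ we complete the sums and tensor products. The construction is then functorial for $A_\infty$-functors, preserves topological freeness, and commutes with reduction modulo $\m$. It takes dg categories to dg categories. Over $\C$ it has the universal property of a localization \cite{Dri,Toe}.

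\begin{definition}
A \emph{Hecke cover} $\cU$ is a family of small open subsets of $X/G$, each with a nonempty set of regular base points, with the following property: for each point of $X/G$, the members containing it form a nonempty downward directed poset.

Let $\cG_\cU$ be the $R$-linear category whose objects are the pairs $(U,z)$, with $z$ a base point of $U$, and in which
\[
\cG_\cU\big((U,z),(U',z')\big)=\begin{cases}\cH(U')(z,z')&\text{if }U\subset U',\\0&\text{otherwise.}\end{cases}
\]
Let $W$ be the set of morphisms represented by a single path, and put $\DH_\cU=\cG_\cU[W^{-1}]$. The \emph{derived orbifold Hecke algebra} $\DH_\hb([X/G])$ is the endomorphism dg algebra of an object of $\DH_\cU$.
\end{definition}

This is the Grothendieck construction model for the homotopy colimit of the categories $\cH(U)$.

\begin{example}\label{ex:stars}
Take an equivariant triangulation of $X$ \cite{Ill} and subdivide it barycentrically. The open star of a simplex is contractible, and each of its translates is equal to it or disjoint from it. The images $U_\sigma\subset X/G$ of the stars, with one base point $z_\sigma$ each, form a Hecke cover. A chain of such sets has at most $2n$ strict inclusions. If $X$ is compact, $\cG_\cU$ is a free $R$-algebra of finite rank. Compare \cite{ER}.
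\end{example}

Define the dg category $\cP_\cU$ like $\cG_\cU$, with $\cP(U')$ in place of $\cH(U')$. Taking $H^0$ gives a quasi-equivalence $\cP_\cU\to(\cG_\cU)_0$. Forgetting $U$ gives a functor $j\colon\cP_\cU\to\cP$.

\begin{proposition}\label{prop:vk}
The functor $j$ exhibits $\cP$ as the localization of $\cP_\cU$ at $W$. Consequently $\DH_\hb([X/G])$ is a topologically free deformation of a dg algebra quasi-isomorphic to $C_{-*}(\Omega(X\times_GEG))$. Up to quasi-isomorphism it depends neither on the cover nor on the object.
\end{proposition}

\begin{proof}
The category $\cP_\cU$ is obtained by taking chains on a topological category $\mathcal E$, the Grothendieck construction of the path categories of the spaces $U_{hG}$. The set $W$ meets every component of every morphism space of $\mathcal E$. Inverting $W$ thus gives the path category of the classifying space of $\mathcal E$ \cite{DK}. That space is $\operatorname{hocolim}_\cU U_{hG}$ \cite[Corollary 3.3.4.6]{HTT}. The Seifert-van Kampen theorem \cite[Theorem A.3.1]{HA} says that a space is the homotopy colimit of a poset of open subsets whenever the members containing any given point form a weakly contractible poset. So this homotopy colimit is $X\times_GEG$. Taking chains is left adjoint to the dg nerve, and hence commutes with localization. This proves the first two assertions.

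Every Hecke cover is contained in the cover by all small open sets with all regular base points. The resulting functor of localizations is a quasi-equivalence modulo $\m$, hence over $R$ by Lemma~\ref{lem:hpl}. Since $X$ is connected, all objects of $\DH_\cU$ are isomorphic in $H^0$.
\end{proof}

\section{Confining orbicurves}\label{sec:confine}

\subsection{Controlled Floer data}

We use the Sasaki metric on $T^*X$. For a domain $C$ and a triple of its boundary punctures, consider the biholomorphism from $C$ to the unit disk that sends the triple to the cube roots of unity. Let $\xi\colon C\to\C^k$ be the product of these maps over all triples. It does not depend on the stacky points. For a strip, $k=0$.

\begin{definition}\label{def:control}
Fix constants $\kappa_d\ge1$ and let $0<\eta\le1$. Floer data for disks and half-disks are \emph{$\eta$-controlled} if the following hold on every domain with $d$ inputs, for any number of stacky points.
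\begin{enumerate}
\item[(C1)] $\alpha=df$ with $|f|\le\kappa_d$, and the weights lie in $[\kappa_d^{-1},\kappa_d]$.
\item[(C2)] $\omega(\zeta,J\zeta)\ge\kappa_d^{-1}|\zeta|^2$ and $|J\zeta|\le\kappa_d|\zeta|$. On $\{|p|\ge\kappa_d\}$, $J$ is of contact type and $H=H_0$.
\item[(C3)] The form $\Upsilon=X_{H-H_0}\otimes\alpha$ vanishes on the ends and necks, and $|\Upsilon|\le\kappa_d\eta|d\xi|$.
\end{enumerate}
\end{definition}

We cannot simply take $H=H_0$, because \cite[Definition 6.8]{HKTY} requires $H$ to vanish near the zero section along the outgoing arc.

\begin{lemma}\label{lem:data}
The constants $\kappa_d$ can be chosen so that, for every $\eta$, there are regular, universal and conformally consistent $\eta$-controlled Floer data.
\end{lemma}

\begin{proof}
First choose consistent weights on the moduli spaces without stacky points, with the output weight of a disk equal to the sum of its input weights. Pull them back to the spaces with stacky points. For each $d$, the weights and the conformal rescaling factors then lie in a fixed compact subset of $(0,\infty)$.

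The almost complex structures of \cite{HKTY} have the form $J_0\exp(Z)$. Here $J_0$ is $C^0$-close to the Sasaki structure and $\|Z\|_{C^0}<\log\frac32$, so they are uniformly tame. They are of contact type near infinity. Hence the conditions on $J$ in (C2) hold, also after the bounded rescalings.

We construct $f$, and then $H$, by the usual induction on $d$ and on the number of stacky points. The function $f$ is prescribed on the fiber boundary arcs and on the ends. It must be locally constant near the stacky points, the corners and the auxiliary open set of \cite[Definition 3.9]{HKTY}. We also require its values to lie between its least and greatest values on the fiber boundary arcs. These conditions are convex, can be met locally on the moduli space, and are preserved by gluing.

Given $f$, the conditions on $H$ are convex too. We impose (C3) with some constant strictly smaller than $\kappa_d$. Locally on the moduli space it is met by $H_0$ for disks. For half-disks it is met by $H_0-\chi k_\delta$ with $\delta$ small. Here $\chi$ is a cutoff near the outgoing arc, and $k_\delta$ is supported in $\{|p|\le\delta\}$, equals $H_0$ near the zero section, and has $|dk_\delta|=O(\delta)$.

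It remains to check that the strict inequality persists near a boundary stratum. On components with fewer than three special boundary points, $\Upsilon=0$. On any other component, each triple of special boundary points is induced by a triple of punctures of the glued domain. So the map $\xi$ of that component is a $C^1$-limit, away from the nodes, of some of the coordinates of the glued $\xi$. Components with fewer than $d$ inputs are rescaled by bounded factors, which we absorb into $\kappa_d$. A component with $d$ inputs and $\Upsilon\ne0$ is not rescaled. Thus $\kappa_d$ does not depend on the number of stacky points.

Regularity is obtained by generic choice of $J$ as in \cite[Section 4]{HKTY}. The strict inequality also leaves room for small Hamiltonian perturbations.
\end{proof}

We fix these constants. Below, $c$ and $C$ denote positive constants that depend on $d$ and on the geometry of $X$, but not on $\eta$ or the stacky points.

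\subsection{Area estimates}

Let $u$ solve \eqref{eq:floer} for $\eta$-controlled data, with input lengths $\ell_1,\dots,\ell_d$. Pull $f$ and $\xi$ back to $\Sigma$, and put
\[
v(z)=\varphi^{-f(z)}(u(z)),\qquad \tilde v=(v,C_0\eta\,\xi)\colon\Sigma\to T^*X\times\C^k ,
\]
where $C_0$ is a large constant. Give the target the product symplectic form $\tilde\omega$. The map $\tilde v$ has limits at the punctures. Its boundary lies on the products of the torus $(C_0\eta S^1)^k$ with the zero section and with the Lagrangians
\[
L_{i,g}=\varphi^{-c_i}(T^*_{gx_i}X),\qquad 0\le i\le d,\quad g\in G .
\]
Here $[x_i]$ labels the $i$th fiber boundary arc and $c_i$ is the value of $f$ on it. Consecutive constants $c_i$ differ by the weights, so $|c_i-c_j|\ge\kappa_d^{-1}$ for $i\ne j$.

Put $\theta=du-X_{H_0}\otimes df$. Then $dv=d\varphi^{-f}\circ\theta$, and \eqref{eq:floer} says that $\theta-\Upsilon$ is $J$-linear. Since $\varphi^t$ is symplectic, (C2) gives $v^*\omega\ge c|\theta|^2-C|\Upsilon|^2$ as densities. The map $\xi$ is holomorphic. By (C3), for $C_0$ large,
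\begin{equation}\label{eq:positive}
\tilde v^*\tilde\omega\ge c\big(|\theta|^2+\eta^2|d\xi|^2\big)\ge0 .
\end{equation}
In particular $\tilde v^*\tilde\omega\ge c|d\tilde v|^2$ wherever the derivatives of the flows $\varphi^t$, $|t|\le\kappa_d$, are bounded.

The form $\lambda$ vanishes on the zero section and has the primitive $-c_iH_0$ on $L_{i,g}$. Stokes' theorem gives
\begin{equation}\label{eq:area}
\int_\Sigma\tilde v^*\tilde\omega=|G|\Big(\sum_{i=1}^d\frac{\ell_i^2}{2w_i}-\frac{\ell_0^2}{2w_0}+k\pi C_0^2\eta^2\Big).
\end{equation}
Here $\ell_0$ is the output length, and that term is absent for half-disks.

\begin{lemma}[Monotonicity]\label{lem:mono}
Let $\Sigma'$ be a component of $\Sigma$. Let $B$ be a ball of radius $\rho$, centered on $\tilde v(\Sigma')$, that contains no limit of $\tilde v$ at a puncture. Suppose that $\tilde v^*\tilde\omega\ge c|d\tilde v|^2$ over $B$. Suppose also that $B$ lies in a $C$-bi-Lipschitz Darboux chart $(\bm q,\bm p)$ in which $\tilde v(\partial\Sigma')\cap B\subset\{\bm p=0\}$. Then the $\tilde\omega$-area of $\Sigma'\cap\tilde v^{-1}(B)$ is at least $c'\rho^2$, where $c'>0$ depends only on $c$ and $C$.
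\end{lemma}

\begin{proof}
Let $a(r)$ be the area over the concentric Euclidean ball of radius $r$ in the chart. It is positive for $r>0$, because $\Sigma'$ is connected and its image leaves $B$. For almost every $r$, the part of the curve on the boundary sphere consists of loops and of arcs ending on $\{\bm p=0\}$. Let $l(r)$ be its length. Integrating $\bm p\,d\bm q$ over it gives $a(r)\le l(r)^2$. The coarea formula gives $a'(r)\ge c''l(r)$. So $(\sqrt a)'\ge c''/2$ almost everywhere, and the claim follows since $a$ is increasing.
\end{proof}

\begin{proposition}\label{prop:confine}
Let $X$ be compact. For every $t>0$ there is $D(t)$ such that the following holds for all sufficiently small $\eta$. Suppose that the data are $\eta$-controlled and that
\begin{equation}\label{eq:sep}
\operatorname{dist}(z,gz)\ge\eta\qquad\text{for all }[z]\in S\text{ and }g\ne1 .
\end{equation}
Let $u$ be a disk or half-disk with at most $2n+1$ inputs, each of length at most $t\eta$. Then $\pr\circ u$ maps each component of $\Sigma$ to a set of diameter at most $D(t)\eta$.
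\end{proposition}

\begin{proof}
There is $p_0>0$ such that, for $i\ne j$, the map $(\pr\varphi^{c_i},\pr\varphi^{c_j})$ is a uniformly bi-Lipschitz embedding of $\{|p|\le2p_0\}$ into $X\times X$. We work in $\{|p|\le p_0\}$.

For $i\ne j$, the points within $\eta$ of both $L_{i,g}$ and $L_{j,h}$ form a set of diameter at most $C\eta$. The same holds for $L_{i,g}$ and the zero section. For $g\ne h$, the Lagrangians $L_{i,g}$ and $L_{i,h}$ are at least $c\eta$ apart, by \eqref{eq:sep}. The number of Lagrangians and of punctures is bounded in terms of $n$ and $|G|$. So there is a bounded number of \emph{bad balls} of radius $C\eta$ in $T^*X\times\C^k$ with the following property. A ball of radius $c\eta$ centered on the curve outside the bad balls contains no limit point at a puncture and meets at most one boundary Lagrangian.

The Lagrangians $\varphi^{-s}(T_z^*X)$ with $|s|\le\kappa_d$ form a compact family, and the torus has size comparable to $\eta$. After decreasing $c$, these balls therefore have charts as in Lemma~\ref{lem:mono}, with uniform constants. Each carries area at least $c\eta^2$.

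Let $m_0$ be the limit of $\tilde v$ at an input puncture of a component $\Sigma'$. It has $|p|\le Ct\eta$. Suppose that $\tilde v(\Sigma')$ reaches distance $r\eta$ from $m_0$, with $(r+Ct+1)\eta\le p_0$. By connectedness, the distance to $m_0$ takes every value in $(0,r\eta)$ on $\tilde v(\Sigma')$. The values taken on the bad balls have measure at most $C\eta$. We can thus find at least $c(r-C)$ disjoint balls of the kind just described. By \eqref{eq:positive} and \eqref{eq:area},
\[
c(r-C)\eta^2\le C(t^2+1)\eta^2 .
\]
So $r\le r(t)$ for a function $r(t)$ independent of $\eta$. Take $\eta$ so small that $r=r(t)+1$ is allowed above. Then $\tilde v(\Sigma')$ lies within $(r(t)+1)\eta$ of $m_0$. This bounds $|p|$ by a multiple of $\eta$, and $\operatorname{dist}(\pr u,\pr v)\le\kappa_d|p|$ finishes the proof.
\end{proof}

\section{The $A_\infty$-algebra of a cotangent fiber}\label{sec:full}

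In this section $X$ is compact. All balls are smaller than the convexity radius, so that every geodesic segment in a ball is the unique shortest path between its ends.

\subsection{Short chords and local Hecke algebras}

Put $E(t)=t+D(3t)+1$. A \emph{chart of size $t$} is a pair $Q=(y,t)$, with $y\in X$, such that the ball $B(y,E(t)\eta)$ is disjoint from its translates under $G\setminus G_y$. We denote by $B_Q\subset V_Q$ the images in $X/G$ of $B(y,t\eta)$ and $B(y,E(t)\eta)$. The set $V_Q$ is small.

\begin{lemma}\label{lem:charts}
For every $t_0$ there is $t_1$ such that, for small $\eta$, every ball of radius $t_0\eta$ in $X/G$ lies in $B_Q$ for some chart $Q$ of size in $[t_0,t_1]$.
\end{lemma}

\begin{proof}
Start with $(y,t)$, where $y$ lifts the center and $t=t_0$. If this is not a chart, some $g\notin G_y$ moves $y$ by less than $2E(t)\eta$. The orbit of $y$ under the group generated by $G_y$ and $g$ then lies within $2|G|E(t)\eta$ of $y$. Its center of mass $y'$ is fixed by this group. Replace $(y,t)$ by $(y',t+2|G|E(t))$. The ball $B(y,t\eta)$ grows and the stabilizer strictly increases, so the process stops after at most $|G|$ steps.
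\end{proof}

For a chart $Q$, let $\cA_Q$ have as objects the points of $S\cap B_Q$, and as morphisms the $R$-span of the chords contained in $V_Q$. For $z,z'\in B(y,t\eta)$, these chords are the shortest geodesics from $z$ to the points $gz'$ with $g\in G_y$. There are $|G_y|$ of them. They have degree $0$ and length less than $3t\eta$.

\begin{lemma}\label{lem:local}
Assume the hypotheses of Proposition~\ref{prop:confine}.
\begin{enumerate}
\item $\cA_Q$ is closed under $\mu^2$, and $\mu^d$ vanishes on it for $d=1$ and $3\le d\le2n+1$.
\item A possibly broken half-disk with at most $2n+1$ inputs, all in $\cA_Q$, has its outgoing path in $V_Q$.
\item $\ee$ induces an isomorphism $\EV_Q$ from $(\cA_Q,\mu^2)$ onto the full subcategory of $\cH(V_Q)$ on $S\cap B_Q$. These isomorphisms commute with inclusions of charts.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:confine}, a curve with such inputs lies over $V_Q$. The output of a disk is therefore again a chord of $\cA_Q$, and so has degree $0$. Since $\mu^d$ has degree $2-d$, this proves (1). Applying the same observation to one component after another proves (2).

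By (2), the count $\ee$ defines a map $\EV_Q$ to $\cH(V_Q)$, compatible with inclusions. It is multiplicative by the local form of \eqref{eq:wall}. On morphisms it is a map of free $R$-modules of rank $|G_y|$. A chord $a$ of $\cA_Q$ is the shortest one between its two fibers, so by (F3) it is $\pm\Theta$ of the corresponding geodesic. Hence $\cF^1a$ is a $0$-chain of total multiplicity $\pm1$. It is supported on paths in the ball with the same ends as $a$, and these form a connected space. Thus $(\EV_Q)_0$ sends a basis to a basis, and $\EV_Q$ is bijective.
\end{proof}

\subsection{Extending functors}

Let $\cG=\cG_\cU$ for a cover as in Example~\ref{ex:stars}. We use the following instance of the obstruction theory in \cite[Appendix B]{LH}.

\begin{lemma}\label{lem:obstruction}
Let $\cB$ be a cohomologically unital $A_\infty$-category, and consider functors from $\cG$ to $\cB$ that are unital on cohomology.
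\begin{enumerate}
\item If $F^1,\dots,F^{2n+1}$ satisfy the functor equations of order at most $2n+1$, there is an $A_\infty$-functor with the same $F^1,\dots,F^{2n}$.
\item Two $A_\infty$-functors with the same $F^1,\dots,F^{2n}$ are homotopic.
\item If $H^*\cB$ is concentrated in degree $0$ and $q\ge2$, any $F^1,\dots,F^q$ satisfying the equations of order at most $q$ extend to an $A_\infty$-functor.
\end{enumerate}
The same holds for $\cG_0$ over $\C$.
\end{lemma}

\begin{proof}
Write $\cG=\mathcal S\oplus\mathcal N$, where $\mathcal S$ consists of the endomorphisms of objects and $\mathcal N$ of the morphisms between distinct objects. The algebra $\mathcal S$ is finite and free over $R$, and its reduction is a product of group algebras. So it is separable over $R$. Hochschild cohomology with coefficients in a unital bimodule is therefore computed by the normalized cochains relative to $\mathcal S$. These are the $\mathcal S$-bimodule maps out of $\mathcal N^{\otimes_{\mathcal S}d}$, which is zero for $d>2n$. Hence $HH^d(\cG,-)=0$ for $d>2n$.

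Suppose that the equations of order less than $d$ hold, with $d\ge3$. The equation of order $d$ has the form $\mu^1F^d=o$, where $o$ takes values in cocycles and defines a Hochschild $d$-cocycle $[o]$ with values in $H^{2-d}\cB$. Since $\cG$ is free over $R$, the equation can be solved when $[o]=0$. This proves (3). Adding a cocycle-valued cochain to $F^{d-1}$ preserves the earlier equations and changes $[o]$ by the corresponding Hochschild coboundary. Doing so for $d\ge2n+2$ proves (1).

If two functors agree below order $d$, their difference in order $d$ defines a class in $HH^d(\cG,H^{1-d}\cB)$. For $d>2n$ this class vanishes. The difference is then removed by a homotopy whose only components are a cocycle-valued one of order $d-1$ and one of order $d$. These corrections stabilize in each order, which proves (2).
\end{proof}

\subsection{The comparison}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
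\step{Step 1: Choices.}
There is $t_*$ such that, for small $\eta$, every ball of radius $t_*\eta$ contains a point satisfying \eqref{eq:sep}. Indeed, by compactness a point that $g$ moves by less than $\eta$ lies within $C\eta$ of the submanifold $X^g$. These neighborhoods fill a fraction $O(1/t_*)$ of the volume of such a ball.

Take a triangulation whose open stars have diameter at most $\eta$. By descending induction on the dimension of $\sigma$, choose charts $Q_\sigma$, and abbreviate $B_\sigma=B_{Q_\sigma}$, $V_\sigma=V_{Q_\sigma}$, $\cA_\sigma=\cA_{Q_\sigma}$ and $\EV_\sigma=\EV_{Q_\sigma}$. We require $B_\sigma$ to contain the $t_*\eta$-neighborhood of $U_\sigma$, and every $V_\rho$ with $U_\rho\subsetneq U_\sigma$. All these sets meet $U_\sigma$ and have diameter $O(\eta)$, so Lemma~\ref{lem:charts} applies. The induction has $2n+1$ stages. Hence the sizes of the charts are bounded independently of $\eta$ and of the triangulation. Fix $\eta$ small enough for Proposition~\ref{prop:confine} to apply to all these sizes.

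Choose points $x_\sigma\in B_\sigma$ satisfying \eqref{eq:sep}, one of them equal to $[x]$. Let $S$ be the set of these points. Choose paths $\beta_\sigma$ in $V_\sigma^\reg$ from $z_\sigma$ to $x_\sigma$. A $C^\infty$-small invariant perturbation of the metric near $S$ makes all chords nondegenerate. It preserves the convexity of the finitely many balls chosen above and the estimates, in which we have left room. Finally, choose $\eta$-controlled Floer data.

\step{Step 2: The functor.}
For $a\in\cG(\sigma,\tau)$ put
\[
\Phi^1(a)=\EV_\tau^{-1}\big(\beta_\sigma^{-1}\,a\,\beta_\tau\big)\in\cA_\tau(x_\sigma,x_\tau).
\]
If $a_1,\dots,a_d$ are composable and end at $\tau$, then all the $\Phi^1(a_i)$ lie in $\cA_\tau$. By Lemma~\ref{lem:local}, the map $\Phi^1$, with zero higher components, satisfies the functor equations up to order $2n+1$.

The element $\Phi^1(1_\sigma)$ is an idempotent whose reduction is a cohomological unit, by (F3). By Lemma~\ref{lem:hpl}, multiplication by it is an automorphism of the cohomology. Being idempotent, this automorphism is the identity. So $\cA$ and $\Phi^1$ are cohomologically unital. Lemma~\ref{lem:obstruction}(1) now gives an $A_\infty$-functor $\Phi\colon\cG\to\cA$ with $\Phi^d=0$ for $2\le d\le2n$. It induces functors of topologically free categories
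\begin{equation}\label{eq:zigzag}
\DH_\cU\longrightarrow\cA[\Phi^1(W)^{-1}]\longleftarrow\cA .
\end{equation}
By Lemma~\ref{lem:hpl}, it suffices to show that both are quasi-equivalences modulo $\m$. The elements of $\Phi_0^1(W)$ are already isomorphisms in $H^0\cA_0$, which settles the right arrow. Since $\cF$ is cohomologically fully faithful, it remains to show that $\cF\Phi_0$ exhibits $\cP$ as the localization of $\cG_0$ at $W$.

\step{Step 3: The reduction modulo $\m$.}
Let $\cP_V$ be the dg category with objects $(\sigma,z)$, where $z\in V_\sigma^\reg$. The morphisms from $(\sigma,z)$ to $(\tau,z')$ are $\cP(V_\tau)(z,z')$ if $U_\sigma\subset U_\tau$, and zero otherwise. Its cohomology is concentrated in degree $0$. The functor $j$ of Proposition~\ref{prop:vk} factors as
\[
\cP_\cU\xrightarrow{\ i\ }\cP_V\xrightarrow{\ j'\ }\cP ,
\]
and $j'$ is injective on each morphism complex.

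For $d\le2n$, the $d$th component of $\cF\Phi_0$ is $\cF^d(\Phi_0^1,\dots,\Phi^1_0)$. By Lemma~\ref{lem:local}(2), these components lift through $j'$, with $\sigma$ sent to $(\sigma,x_\sigma)$. By Lemma~\ref{lem:obstruction}(3), the lifts extend to an $A_\infty$-functor $\Psi\colon\cG_0\to\cP_V$. By Lemma~\ref{lem:obstruction}(2), $j'\Psi$ is homotopic to $\cF\Phi_0$.

By the definition of $\Phi^1$, the functor $H^0\Psi$ is $a\mapsto\beta_\sigma^{-1}a\beta_\tau$. Let $s\colon\cG_0\to\cP_\cU$ be a quasi-inverse of the quasi-equivalence $\cP_\cU\to\cG_0$. The paths $\beta_\sigma$ give a natural isomorphism between $H^0(is)$ and $H^0\Psi$. Since $\cP_V\to H^0\cP_V$ is a quasi-equivalence, $is$ and $\Psi$ are isomorphic as $A_\infty$-functors. Hence $\cF\Phi_0\cong j'is=js$, which is a localization by Proposition~\ref{prop:vk}.

Restrict \eqref{eq:zigzag} to an object $\sigma$ with $x_\sigma=[x]$. This gives the required quasi-isomorphism. The statement about $H^0$ follows from Theorem~\ref{thm:zero}.
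\end{proof}

\section{Noncompact orbifolds}\label{sec:open}

Let $X$ be noncompact and $S=\{[x]\}$. Choose an exhaustion by compact invariant domains $X_k$ with smooth boundary. Choose disjoint invariant collars $Z_k\subset X_k$ of the boundaries, with $Gx$ inside all of them. Multiply an invariant Hermitian metric by an invariant function that equals a large constant near each $Z_k$. The modification of the metric along the reflection hypersurfaces in \cite[Section 5.1]{HKTY} is local and commutes with constant rescaling. So, by taking the constants large, we obtain a metric of the kind used there with the following property.

\begin{enumerate}
\item[(B)] The collar $Z_k$ has width at least $k$. At distance at least $1$ from its boundary, the injectivity radius is at least $1$, and the curvature and its first derivative are bounded by $1$.
\end{enumerate}

Such a metric is complete. Perturb it near $Gx$ so that all chords are nondegenerate. There are then finitely many chords below any given length. The structure $J_0$ of \cite[Section 5.1]{HKTY} is interpolated from structures that are of contact type everywhere. We take its perturbations to be of contact type on $\{|p|\ge1\}$, and choose $1$-controlled data as in Lemma~\ref{lem:data}.

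\begin{lemma}\label{lem:barrier}
Given $d$ and $\ell$, there are $P$ and $k_0$ with the following property. For $k\ge k_0$, every disk or half-disk with $d$ inputs of length at most $\ell$ lies in $\{|p|\le P\}$, over the interior of $X_k$. The same holds in any closed manifold containing $X_k$ to which the data are extended subject to \textup{(C1)--(C3)}.
\end{lemma}

\begin{proof}
By \eqref{eq:positive} and \eqref{eq:area}, the area of $\tilde v$ and the output length are bounded in terms of $d$ and $\ell$. The integrated maximum principle (\cite[Lemma B.1]{Abo10}, \cite[Remark 3.8]{HKTY}) then gives $|p|\le P$. It is an application of Stokes' theorem on the curve and does not require a compact base. So $\pr u$ and $\pr v$ are at most $\kappa_dP$ apart.

Suppose that $\pr u$ reaches $\partial X_k$. Every component of $\Sigma$ has boundary over $Gx$. Hence $\pr v$ crosses the part of $Z_k$ at distance more than $\kappa_d(P+1)+2$ from $\partial Z_k$. Over this part, $\tilde v$ has no limit points at punctures, and its only boundary condition is the zero section. By (B), Lemma~\ref{lem:mono} applies there with a radius and constants that depend only on $d$ and $P$. The area is therefore at least $c(k-C)$, which is impossible for large $k$. This argument uses the geometry of $Z_k$ only.
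\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
In (F1) and (F2), compactness of $X$ serves only to keep the curves with given inputs in a compact set. Transversality, gluing and the exclusion of ghosts are local near these curves. Lemma~\ref{lem:barrier} provides the compact set, and that set meets finitely many reflection hypersurfaces. So (F1) and (F2) hold. Section~\ref{sec:zero} uses (F3) only through the fact that $\cF^1$ is a quasi-isomorphism, which we now prove.

Fix the fibers over $x$ and $gx$, and write $\Omega X$ for the space of paths between these points. Let $CW_{\le\ell}$ be spanned by the chords of length at most $\ell$. It is a subcomplex by \eqref{eq:area}. Let $\Omega_{\le\ell}$ be the corresponding sublevel set of the energy. Given $\ell$, choose $k$ as in Lemma~\ref{lem:barrier}, and so large that the paths in $\Omega_{\le\ell}$ lie in $X_k$. Extend the metric and the data generically to the double $X'$ of $X_k$. Then $CW_{\le\ell}$, $\Omega_{\le\ell}$ and the restriction of $\cF^1$ to $CW_{\le\ell}$ are the same for $X$ and $X'$.

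Applied to $X'$, (F3) gives isomorphisms
\[
\Theta_b\colon H_{-*}(\Omega_{\le b})\to H^*(CW_{\le b}),\qquad b\le\ell,
\]
natural in $b$. Up to sign, $\cF^1\Theta_b$ is the map to $H_{-*}(\Omega X')$ induced by inclusion. Since $X_k$ is a retract of $X'$, this equality already holds in $H_{-*}(\Omega X_k)$, and hence in $H_{-*}(\Omega X)$.

Every class in $H_*(\Omega X)$ comes from some $\Omega_{\le\ell}$, so $\cF^1$ is surjective on cohomology. For injectivity, fix $b$. The space $H_*(\Omega_{\le b})$ is finite dimensional. So we can choose $\ell$ such that the kernel of its map to $H_*(\Omega X)$ already dies in $\Omega_{\le\ell}$. With the isomorphisms $\Theta$ for this $\ell$, any class in $H^*(CW_{\le b})$ that is killed by $\cF^1$ dies in $CW_{\le\ell}$.

The proof of Theorem~\ref{thm:zero} now applies unchanged. If $X$ is aspherical, the cohomology modulo $\m$ is concentrated in degree $0$, and the last assertion follows from Lemma~\ref{lem:hpl}.
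\end{proof}

\section{Examples and discussion}\label{sec:examples}

\subsection{Spherical orbifolds}

We carry out the computation asked for in \cite[Example 7.4]{HKTY}. Let $X=\PP^1$ and $G\ne1$. For each cone point $Y$ of $X/G$, write
\[
P_Y(T)=\prod_{j=0}^{m_Y-1}\big(T-\zeta_Y^je^{\tau_j^Y}\big),\qquad \zeta_Y=e^{2\pi i/m_Y},\qquad\sum_j\tau_j^Y=0 .
\]
Subject to these linear relations, the $\tau_j^Y$ are coordinates on $R$ \cite[Lemma 6.3]{HKTY}. Let $\chi$ be an irreducible representation of $G$, of dimension $d_\chi$. Let $n_j^Y(\chi)$ be the multiplicity of $\zeta_Y^j$ as an eigenvalue of a meridian of $Y$ in $\chi$, and put
\[
\ell_\chi=\sum_{Y,j}n^Y_j(\chi)\,\tau_j^Y .
\]
The equations $\ell_\chi=0$ are the determinant conditions of Etingof and Rains \cite{ER}.

\begin{corollary}
For any Floer data, $CW^*_\hb(T^*_{[x]}[\PP^1/G])$ is quasi-isomorphic to
\[
\prod_\chi\operatorname{Mat}_{d_\chi}\big(R\langle t\rangle\big),\qquad |t|=-1,\qquad dt=\ell_\chi .
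\]
Its cohomology is $\prod_\chi\operatorname{Mat}_{d_\chi}(R/\ell_\chi)[t^2]\cong\cH_\hb([\PP^1/G])[t^2]$.
\end{corollary}

\begin{proof}
Replace the Floer algebra by a dg algebra $A$. Since $G$ acts trivially on $\pi_*(S^2)\otimes\Q$, we have $H^*(A_0)=\C[G]\otimes\C[t]$. By Lemma~\ref{lem:hpl}, $A$ has a model that is finite and free over $R$ in each degree, and so do its summands in the derived category of $R$.

Lift the matrix units of $\C[G]$ to the complete algebra $H^0(A)$. They decompose the free module in the derived category of $A$ as $\bigoplus_\chi P_\chi^{\oplus d_\chi}$. The derived reduction of $\operatorname{RHom}(P_\chi,P_{\chi'})$ has cohomology $\C[t]$ if $\chi=\chi'$, and is acyclic otherwise. So $A\simeq\prod_\chi\operatorname{Mat}_{d_\chi}(A_\chi)$, where the complex $A_\chi$ has a model with one copy of $R$ in each nonpositive degree. The unit generates the copy in degree $0$. Hence there is a lift of $t$ to $A_\chi$ with $dt=z_\chi\in\m$. The resulting map $R\langle t\rangle\to A_\chi$ is a quasi-isomorphism by Nakayama's lemma.

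Theorem~\ref{thm:zero} now gives $\cH_\hb([\PP^1/G])\cong\prod_\chi\operatorname{Mat}_{d_\chi}(R/z_\chi)$. In the factor $\chi$, a meridian of $Y$ is diagonalizable, with eigenvalues $\zeta_Y^je^{\tau_j^Y}$ of multiplicities $n_j^Y(\chi)$. A product of meridians, one for each cone point, is trivial in $\Br$. Taking determinants gives $\ell_\chi\in(z_\chi)$.

Suppose that the linear form $\ell_\chi$ vanished. Then $n_j^Y(\chi)$ would be independent of $j$ for each $Y$. Every element of $G$ fixes a point, so the character of $\chi$ would vanish on $G\setminus\{1\}$. This is impossible for an irreducible representation of $G\ne1$. So $\ell_\chi\notin\m^2$, and therefore $(z_\chi)=(\ell_\chi)$. It remains to rescale $t$ by a unit.
\end{proof}

\subsection{Noncompact examples}

Theorem~\ref{thm:open} applies to a vector space with a complex reflection group, to an algebraic torus with a Weyl group, and to powers of punctured surfaces. All of these are aspherical, so $I$ is closed and the Floer cohomology is concentrated in degree $0$. It is the Hecke algebra of the reflection group, the affine Hecke algebra, or the Hecke algebra of the symmetric power, respectively, at the parameters of this paper. These are the examples listed in \cite[Section 7.2]{HKTY}.

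\subsection{Remaining questions}

We do not know whether $I$ is closed for every compact $X$. By Theorem~\ref{thm:zero}, this is the same as asking whether $HW^0_\hb$ is always Hausdorff. We have not proved Theorem~\ref{thm:full} for noncompact $X$, where the single scale $\eta$ would have to vary over $X$. Nor have we compared the algebra of Section~\ref{sec:open} with one defined by Liouville sectors, as suggested in \cite[Section 7.2]{HKTY}.

\end{document}
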